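\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}

\title[First rows of $q$-Plancherel and Thoma measures]{First rows of $q$-Plancherel and Thoma measures with varying parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the first rows of a random Young diagram of size $n$ under the $q$-Plancherel measure, when $q$ depends on $n$. The Gaussian behavior found by F\'eray and M\'eliot for fixed $q<1$ persists exactly as long as $1-q\gg n^{-1/3}$. It is followed by a critical regime, an Airy regime and, for $q>1$, a discrete regime. This is deduced from a limit theorem for an arbitrary sequence of points of the Thoma simplex. Along a subsequence, the rows split into blocks with explicit determinantal limits, which are independent up to one Gaussian correction. The continuous limits are indexed by the decreasing sequences $a_i\geq 0$ with $\sum a_i^3\leq 1$.
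\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For $q>0$, the $q$-Plancherel measure on Young diagrams with $n$ boxes is
$$M_{n,q}(\lambda)=\dim\lambda\;\frac{q^{\sum_i(i-1)\lambda_i}}{\prod_{\square\in\lambda}(1+q+\cdots+q^{h(\square)-1})},$$
where $h(\square)$ is the hook length. F\'eray and M\'eliot \cite{FM12} proved that, for fixed $q<1$, the rows $\lambda_j$ have jointly Gaussian fluctuations of order $\sqrt n$ around $n(1-q)q^{j-1}$. A probabilistic proof is given in \cite{Coo25}. For $q=1$ the fluctuations have order $n^{1/6}$ and are described by the Airy point process \cite{BDJ99,Oko00,BOO00,Joh01}. Strahov \cite{Str08} studied the limit shape for a parameter $q$ depending on $n$, but to our knowledge the fluctuations of the rows were not known in this case.\medskip

The theorem of \cite{FM12} has been extended in another direction. The measure $M_{n,q}$ is one of the measures $M_n^\omega$ attached to the points $\omega=(\alpha;\beta;\gamma)$ of the Thoma simplex. Bufetov \cite{Buf12} and M\'eliot \cite{Mel11} obtained a central limit theorem for a fixed $\omega$ with distinct parameters. For random words on a fixed alphabet, equal parameters produce eigenvalues of GUE blocks \cite{ITW01,HX13}. Growing alphabets have been treated when the letters are uniform \cite{Joh01}, or under restrictions on the growth and on the probabilities \cite{BH10}. Here we allow $\omega$ to depend on $n$ in any way.

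\subsection{Results}
Sequences of random variables converge in the sense of finite-dimensional laws, and the points of a point process are listed in decreasing order. For the entire functions $\Phi$ considered below, $\Xi_\Phi$ denotes the determinantal process on $\R$ with kernel
\begin{equation}\label{eq:KPhi}
K_\Phi(x,y)=\frac{1}{(2\I\pi)^2}\iint\frac{\Phi(z)\,\E^{-xz}}{\Phi(w)\,\E^{-yw}}\,\frac{dz\,dw}{z-w}.
\end{equation}
Here $w$ goes from $\infty\E^{-4\I\pi/5}$ to $\infty\E^{4\I\pi/5}$ with the zeros of $\Phi$ on its left, and $z$ goes from $\infty\E^{-2\I\pi/5}$ to $\infty\E^{2\I\pi/5}$ on the right of $w$. The function $\Phi(z)=\E^{z^3/3}$ gives the Airy process, whose first point follows the GUE Tracy--Widom law.

\subsubsection{The $q$-Plancherel measure with a varying parameter}
Set $L(q)=\sum_{l\geq1}q^l/(1-q^l)$.

\begin{theorem}[Phase diagram]\label{th:q}
Let $q=q_n$ tend to $q_\infty\in(0,\infty)$, and let $\lambda$ have law $M_{n,q}$.
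\begin{enumerate}[\upshape(a)]
\item If $n(1-q)^3\to+\infty$, then
$$\left(\frac{\lambda_j-n(1-q)q^{j-1}-L(q)}{\sqrt{n(1-q)q^{j-1}}}\right)_{j\geq1}$$
converges to the centered Gaussian process with covariance $\delta_{ij}-(1-q_\infty)\,q_\infty^{(i+j)/2-1}$.
\item If $n(1-q)^3\to\tau\in(0,\infty)$, then $\big((1-q)(\lambda_j-n(1-q))+\log(1-q)\big)_{j\geq1}$ converges to the points of $\Xi_\Phi$, where $\Phi(z)=\E^{\tau z^2/2}/\Gamma(z)$.
\item If $q_\infty=1$ and $\limsup n(1-q)^3\leq0$, define $y$ by $2\sinh y=-\sqrt n\log q$. Then
$$\left(\frac{\lambda_j-\sqrt n\,(\E^y+y/\sinh y)}{n^{1/6}\,(\E^{2y}\cosh y)^{1/3}}\right)_{j\geq1}$$
converges to the points of the Airy process.
\item If $q_\infty>1$, and if $n(q-1)q^{-k_n-1}\to t\in(0,\infty)$ for some integers $k_n$, then $(\lambda_j-j-k_n)_{j\geq1}$ converges to the points of the determinantal process on $\Z$ with kernel
$$\frac{1}{(2\I\pi)^2}\iint\frac{\E^z\,\Theta(w)}{\E^w\,\Theta(z)}\,\frac{w^y}{z^{x+1}}\,\frac{dz\,dw}{z-w},\qquad\Theta(z)=\prod_{i\geq0}\Big(1+\frac{t}{q_\infty^{i}z}\Big)\Big(1+\frac{z}{q_\infty^{i+1}t}\Big).$$
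Here $w$ runs counterclockwise over a circle around $0$, and $z$ goes from $\infty\E^{-3\I\pi/5}$ to $\infty\E^{3\I\pi/5}$, passing on the right of this circle.
\end{enumerate}
\end{theorem}

Up to extraction, these cases cover all sequences bounded away from $0$ and $\infty$. The remaining sequences fall under Theorem \ref{th:main} and Remark \ref{rem:one}. For constant $q$, part (a) is the central limit theorem of \cite{FM12}.

The hypothesis of (a) is optimal. In (b) and (c) the limit of the first two rows is supported by a half-plane, so no rescaling of these two rows has a non-degenerate Gaussian limit. Since $L(q)\sim|\log(1-q)|/(1-q)$ as $q\to1$, the term $L(q)$ can be dropped from (a) if and only if $n(1-q)^3/\log^2n\to\infty$. The kernel in (b) is known as the critical kernel for products of Ginibre matrices \cite{ABK19,LWW23}; see \cite{BS25} for its role in last passage percolation.

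\subsubsection{Arbitrary Thoma parameters}\label{sec:thoma}
An \emph{alphabet} $\A=(A;B;\gamma)$ consists of two non-increasing sequences of non-negative numbers and a number $\gamma\geq0$, with $|\A|=\gamma+\sum_i(A_i+B_i)<\infty$. It specializes the symmetric functions through
$$\sum_{k\geq0}h_k(\A)\,u^k=H_\A(u)=\E^{\gamma u}\prod_i\frac{1+B_iu}{1-A_iu},$$
and $s_\lambda(\A)\geq0$ for all $\lambda$. We write $\A^{(r)}$ for the alphabet obtained by deleting $A_1,\dots,A_r$. The Thoma simplex is the set of alphabets $\omega=(\alpha;\beta;\gamma)$ with $|\omega|=1$, and $M_n^\omega(\lambda)=\dim\lambda\;s_\lambda(\omega)$.

To an alphabet we attach
$$\nu=\gamma\,\delta_0+\sum_i(A_i\,\delta_{A_i}+B_i\,\delta_{-B_i}),\qquad\phi(z)=z+\int\frac{\nu(dt)}{z-t}.$$
By monotonicity, there is a unique $R>A_1$ such that
\begin{equation}\label{eq:R}
\frac1R+\int\frac{\nu(dt)}{(R-t)^2}=1.
\end{equation}
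We set
$$E=\phi(R),\qquad\sigma^3=1+R^2\int\frac{\nu(dt)}{(R-t)^3},\qquad\eps=\frac1\sigma,\qquad a_i=\frac{R}{\sigma(R-A_i)}.$$
Let $m$ be the image of $\eps^3R^2(R-t)^{-3}\,(\nu+R\delta_0)(dt)$ under the map $t\mapsto\eps R/(R-t)$, and let $\vartheta$ be the fractional part of $E$. We call $(\eps,m,\vartheta)$ the \emph{edge} of $\A$. By Lemma \ref{lem:edge}, $m$ is a probability measure on $[0,2]$, so the edges lie in a compact set. Their limits are of two kinds.
\begin{itemize}
\item \emph{Continuous limits}: $\eps=0$. Then each $a_i$ converges, and the limits satisfy $c_a=1-\sum_ia_i^3\geq0$. The associated point process is $\Xi=\Xi_{\Phi_a}$, with
$$\Phi_a(z)=\E^{c_az^3/3}\prod_{i\geq1}(1+a_iz)\,\E^{-a_iz+a_i^2z^2/2}.$$
The \emph{rank} is the number of non-zero $a_i$ if $c_a=0$, and is infinite otherwise.
\item \emph{Lattice limits}: $\eps>0$. The associated process $\Xi$ is the determinantal process on $\eps(\Z-\vartheta)$ with kernel $\eps\mathcal K_{\eps,m}$, defined in \eqref{eq:Kem}. The rank is infinite.
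\end{itemize}
We shall prove that $\Xi$ exists and that its number of points is almost surely equal to the rank.\medskip

Let $(\omega_n)$ be a sequence in the Thoma simplex, where $n$ runs over an infinite set of integers. Denote by $R_n^{(r)},E_n^{(r)},\sigma_n^{(r)}$ the quantities attached to $(n\omega_n)^{(r)}$. The sequence is \emph{regular} if, for every $r\geq0$, the edge of $(n\omega_n)^{(r)}$ converges, and so does the ratio $R_n^{(r)}/(\sigma_n^{(r)}\sqrt n)$. This ratio is bounded (Lemma \ref{lem:edge}), so \emph{every sequence has a regular subsequence}.

Given a regular sequence, put $r_0=0$. As long as $r_k$ is finite, let $r_{k+1}-r_k$ be the rank of the limiting edge of $(n\omega_n)^{(r_k)}$, and let $\Xi_k$ be the associated process. We take the $\Xi_k$ independent. The $k$-th \emph{block} consists of the indices $j=r_k+l$ with $1\leq l\leq r_{k+1}-r_k$. For such an index, set
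$$X_{n,j}=\frac{\lambda_j-l-E_n^{(r_k)}}{\sigma_n^{(r_k)}},\qquad\kappa_j=\lim_n\frac{R_n^{(r_k)}}{\sigma_n^{(r_k)}\sqrt n},\qquad\xi_j=\text{the $l$-th point of }\Xi_k.$$

\begin{theorem}[First rows under arbitrary Thoma measures]\label{th:main}
Let $(\omega_n)$ be regular and let $\lambda$ have law $M_n^{\omega_n}$. Then $(X_{n,j})_{j\geq1}$ converges to a process $(X_j)_{j\geq1}$, whose law is characterized by
$$\esper\big[\E^{\I\sum u_jX_j}\big]=\E^{\frac12(\sum u_j\kappa_j)^2}\;\esper\big[\E^{\I\sum u_j\xi_j}\big]$$
for all finitely supported real sequences $(u_j)$.
\end{theorem}

In other words, $X+G\kappa$ has the law of $\xi$, where $G$ is an independent standard Gaussian variable. This correction accounts for the constraint $|\lambda|=n$.

Blocks of finite rank have the law of the spectrum of a GUE matrix with an external source. For $c_a>0$ and summable $a$, one finds kernels of the Airy wanderer type \cite{BBP05,BP08,Dim24}. Every $a$ with $\sum a_i^3\leq1$ does occur (Remark \ref{rem:all}). Since $\eps\leq a_1$ and $\kappa_1\leq2\lim a_1$ (Lemma \ref{lem:edge}), the case $a=0$ gives the following criterion.

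\begin{corollary}\label{cor:TW}
Let $(\omega_n)$ be any sequence such that the quantities attached to $n\omega_n$ satisfy $\sigma\,(1-A_1/R)\to\infty$. Then $((\lambda_j-E)/\sigma)_{j\geq1}$ converges under $M_n^{\omega_n}$ to the points of the Airy process.
\end{corollary}

\subsubsection{Longest monotone subsequences}
The measure $M_{n,q}$ is the law of the Robinson--Schensted shape of a permutation drawn with weight $q^{\mathrm{maj}}$ \cite{Str08}. Thus Theorem \ref{th:q} gives the limit law of the longest increasing subsequence of such a permutation in all four regimes.

Since $M_{n,q}(\lambda')=M_{n,1/q}(\lambda)$, it also describes the first columns. For fixed $q<1$, the number of rows is $\log_{1/q}n$ plus a tight correction, whose limit laws are given by (d). The order of magnitude of the columns was left open in \cite{FM12}; see \cite{BGM25} for first-order results on strictly monotone subsequences of random words.

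\subsection{Tools}
After Poissonization, $M_n^\omega$ becomes a Schur measure, and we start from Okounkov's formula for its kernel \cite{Oko01}, as was done for the Plancherel measure in \cite{BOO00,Joh01}. Up to the term $1/R$, equation \eqref{eq:R} is the equation for the edge of a free convolution with a semicircle law \cite{Bia97}. The main analytic point is that a single pair of contours works for all alphabets.

The kernel does not directly tell which rows are seen in a given window, nor whether distinct windows are independent. For this we use the Schur positivity theorems of Lam, Postnikov and Pylyavskyy \cite{LPP07}. Their use to obtain log-concavity of the rows is taken from Baslingker, Krishnapur and Madiman \cite{BKM24}.

\subsection{Some open questions}
Our arguments rely on compactness and give no speed of convergence. They do not cover rows whose index tends to infinity. They also treat rows and columns separately, whereas \cite{Buf12} gives their joint law for fixed distinct parameters.

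\subsection{Outline of the paper}
Section \ref{sec:poisson} presents the Poissonized measures. Section \ref{sec:kernel} studies their kernels and the limiting processes. Theorem \ref{th:main} is proved in Section \ref{sec:rows}, and Theorem \ref{th:q} in Section \ref{sec:q}. The letters $c$ and $C$ denote positive constants, and we often omit the index $n$.

\section{The Poissonized measures}\label{sec:poisson}

\subsection{Determinantal structure}
Since $s_\lambda(0;0;1)=\dim\lambda/|\lambda|!$, the Schur measure
$$\proba^\A(\lambda)=\E^{-|\A|}\,s_\lambda(0;0;1)\,s_\lambda(\A)$$
is, for $\A=\theta\omega$, the mixture of the measures $M_N^\omega$ with $N$ Poisson of mean $\theta$. Put $F(z)=\E^z/H_\A(1/z)$, so that $zF'(z)/F(z)=\phi(z)$.

Let $\delta>-1$. By \cite[Theorems 1 and 2]{Oko01} and the homogeneity of Schur functions, the set $\{\lambda_i-i\}_{i\geq1}$ is determinantal under $\proba^{(1+\delta)\A}$, with kernel
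\begin{equation}\label{eq:K}
K(x,y)=\frac{1}{(2\I\pi)^2}\oint\!\!\oint\frac{\E^{\delta z}F(z)}{\E^{\delta w}F(w)}\,\frac{w^y}{z^{x+1}}\,\frac{dz\,dw}{z-w}.
\end{equation}
The integrals are over circles with $\max(A_1,B_1)<|w|<|z|$.

\subsection{The edge of an alphabet}
\begin{lemma}\label{lem:edge}
The measure $m$ is a probability measure on $[0,a_1]$, with $\eps\leq a_1\leq2$. Its restriction to $(\eps,2]$ is $\sum_ia_i^2(a_i-\eps)\,\delta_{a_i}$. With $v=1+\eps\zeta$, one has
\begin{equation}\label{eq:phi}
\phi(Rv)-E=1-\frac1v+\sigma\zeta^2\int\frac{m(da)}{1+a\zeta}.
\end{equation}
If $|\A|\leq n$, the ratio $\kappa=R/(\sigma\sqrt n)$ satisfies $\kappa\leq2a_1$ and $(\kappa/\sigma)^4\leq4/n$.
\end{lemma}

\begin{proof}
Let $\tilde\nu=\nu+R\delta_0$. Then $\int(R-t)^{-2}\,\tilde\nu(dt)=1$ and $R^2\int(R-t)^{-3}\,\tilde\nu(dt)=\sigma^3$, so $m$ has mass $1$. The points $t\leq0$ are sent into $(0,\eps]$. The atom $A_i=R(1-\eps/a_i)$ is sent to $a_i$ with mass $a_i^2(a_i-\eps)$. This mass is at most $1$ and $\eps\leq1$, so $a_1\leq2$.

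The function $\tilde\phi(z)=\phi(z)+R/z=z+\int(z-t)^{-1}\,\tilde\nu(dt)$ satisfies
$$\tilde\phi(z)-\tilde\phi(R)=(z-R)^2\int\frac{\tilde\nu(dt)}{(R-t)^2(z-t)}.$$
For $z=Rv$ and $a=\eps R/(R-t)$, we have $z-t=(R-t)(1+a\zeta)$. This gives \eqref{eq:phi}.

Finally, the left-hand side of \eqref{eq:R} is at most $1$ at the point $A_1+\sqrt n+1$. Hence $R-A_1\leq2\sqrt n$ and $R\leq3n$, and $\kappa=a_1(R-A_1)/\sqrt n\leq2a_1$. H\"older's inequality for $\tilde\nu$ gives $1\leq(n+R)(\sigma^3/R^2)^2$. Thus $R^4\leq4n\sigma^6$, which implies the last bound.
\end{proof}

The lemma gives $a_i^2(a_i-\eps)\leq1/i$. Consequently, if $\eps\to0$, the convergence of $m$ is equivalent to the convergence of all the $a_i$, and the limit of $m$ is $c_a\delta_0+\sum_ia_i^3\,\delta_{a_i}$.

For any $\eps\in[0,1]$ and any probability measure $m$ on $[0,2]$, define off the half-line $(-\infty,-1/2]$
$$S(\zeta)=\int_0^\zeta\frac{u^2}{1+\eps u}\int\frac{m(da)}{1+au}\,du,\qquad\Phi(\zeta)=v\,\E^{1/v-1}\,\E^{S(\zeta)},\qquad v=1+\eps\zeta.$$
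For the edge of an alphabet, integrating \eqref{eq:phi} gives
\begin{equation}\label{eq:FPhi}
F(Rv)=F(R)\,v^E\,\Phi(\zeta).
\end{equation}
For a continuous limit, $\Phi=\Phi_a$.

\subsection{Two correlation inequalities}
Let $(\lambda,\mu)\mapsto(\lambda\sqcap\mu,\lambda\sqcup\mu)$ be either of the coordinatewise operations
$$(\lambda\wedge\mu,\ \lambda\vee\mu)\qquad\text{or}\qquad\big(\lfloor\tfrac{\lambda+\mu}2\rfloor,\ \lceil\tfrac{\lambda+\mu}2\rceil\big).$$
We use two known facts.
\begin{enumerate}[(F1)]
\item The symmetric function $s_{\lambda\sqcap\mu}\,s_{\lambda\sqcup\mu}-s_\lambda s_\mu$ is a non-negative combination of Schur functions \cite[Theorems 5 and 11]{LPP07}. It is therefore non-negative on every alphabet.
\item If non-negative functions on partitions satisfy $f_1(\lambda)f_2(\mu)\leq f_3(\lambda\sqcap\mu)f_4(\lambda\sqcup\mu)$ for all $\lambda,\mu$, then $\sum f_1\sum f_2\leq\sum f_3\sum f_4$. For partitions contained in a rectangle, this follows from \cite{AD78} for the first operation and from \cite[Theorem 1.2]{HKS21} for the second. One then lets the rectangle grow.
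\end{enumerate}

\begin{lemma}[after \cite{BKM24}]\label{lem:logconcave}
For each $l$, the sequence $x\mapsto\proba^\A[\lambda_l\leq x]$ is log-concave.
\end{lemma}

\begin{proof}
By (F1), we can apply (F2) for the second operation to the restrictions of $\proba^\A$ to the events $\{\lambda_l\leq x-1\}$, $\{\lambda_l\leq x+1\}$, $\{\lambda_l\leq x\}$ and $\{\lambda_l\leq x\}$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\mathcal B$ be an event depending only on $\lambda_1,\dots,\lambda_r$, and let $\mathcal U$ be a set of partitions that is stable under adding boxes. Then
$$\proba^\A\big[\mathcal B\text{ and }(\lambda_{r+1},\lambda_{r+2},\dots)\in\mathcal U\big]\leq\proba^\A[\mathcal B]\;\proba^{\A^{(r)}}[\mathcal U].$$
\end{lemma}

\begin{proof}
Fix $x=(x_1\geq\dots\geq x_r)$, and write $(x,\mu)$ for the concatenation of $x$ and $\mu$. We claim that, for every alphabet and all partitions $\mu,\rho$ with $\mu_1\leq x_r$,
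\begin{equation}\label{eq:holley}
s_{(x,\mu)}(\A)\;s_\rho(\A^{(r)})\leq s_{(x,\mu\wedge\rho)}(\A)\;s_{\mu\vee\rho}(\A^{(r)}).
\end{equation}
By continuity we may assume $A_1>\dots>A_r>A_{r+1}$. The branching rule and the Pieri rule give, for every partition $\pi$,
$$A_1^{-N}s_{(N,\pi)}(\A)=\sum_{\pi^+}A_1^{|\pi|-|\pi^+|}\,s_{\pi^+}(\A^{(1)})\ \xrightarrow[N\to\infty]{}\ H_{\A^{(1)}}(1/A_1)\;s_\pi(\A^{(1)}).$$
The sum is over the $\pi^+$ such that $\pi^+/\pi$ is a horizontal strip and $\pi^+_1\leq N$. The factor $H_{\A^{(1)}}(1/A_1)$ is finite, positive and independent of $\pi$. Now apply (F1) to $(x,\mu)$ and $(N_1,\dots,N_r,\rho)$, with $N_1\geq\dots\geq N_r$ large. Letting $N_1,\dots,N_r$ tend to infinity in this order, we obtain \eqref{eq:holley}.

Multiply \eqref{eq:holley} by the same inequality for the alphabet $(0;0;1)$. The result shows that (F2) applies to
$$f_1=\proba^\A(x,\cdot)\,\mathbf 1_{\mathcal U},\qquad f_2=\proba^{\A^{(r)}},\qquad f_3=\proba^\A(x,\cdot),\qquad f_4=\proba^{\A^{(r)}}\mathbf 1_{\mathcal U}.$$
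It remains to sum over $x\in\mathcal B$.
\end{proof}

\section{Asymptotics of the kernel}\label{sec:kernel}

\subsection{Contours}
Our contours are symmetric with respect to the real axis. We describe their upper halves, using the variables $v$ and $\zeta=\sigma(v-1)$.
\begin{itemize}
\item The contour $\cont_+$ goes straight from $v=1$ to $v=1+\frac32\E^{2\I\pi/5}$, and continues along the half-line of direction $\E^{3\I\pi/5}$.
\item The contour $\cont_-$ goes straight from $v=1$ to $v=1+\frac15\E^{4\I\pi/5}$. It then follows the curve $v=\rho(\theta)\,\E^{\I\theta}$ up to $\theta=\pi$, where
$$\frac{d\log\rho}{d\theta}=-\tan\frac{3\varphi}2,\qquad\varphi=\pi-\arg(v-1).$$
Finally, we replace the part $|\zeta|\leq1/5$ of the initial segment by the arc of the circle $|\zeta|=1/5$ from $-1/5$ to $\frac15\E^{4\I\pi/5}$.
\item For $d\geq1$, the contour $\cont_d$ is the half-line $\zeta=d/2+s\,\E^{\I\pi/8}$, $s\geq0$.
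\end{itemize}
At a point where $\varphi=\pi/5$, the curve in the second item has direction $\theta+4\pi/5$, which points into the sector $\varphi<\pi/5$. So the curve stays in the sector $\varphi\leq\pi/5$, it is defined up to $\theta=\pi$, and $\rho$ decreases to a positive value.

It follows that $c\leq|v|\leq1-c\eps$ on $\cont_-$, and that $\cont_-$ is a loop around the segment $0\leq v\leq1-\eps/2$. For the edge of an alphabet, this segment contains all the points $A_i/R$. On $\cont_+$ and $\cont_d$ we have $|v|\geq1$. In the variable $\zeta$, the contour $\cont_+$ is at distance at least $c$ from the other two. As $\eps\to0$, the contours $\cont_\pm$ tend to contours of the kind used in \eqref{eq:KPhi}, and this defines them for $\eps=0$.

Put $\langle\zeta\rangle=|\zeta|/\sqrt{1+\eps|\zeta|}$.

\begin{lemma}\label{lem:descent}
There are absolute constants $c,C$ such that, for all $\eps\in[0,1]$ and all probability measures $m$ on $[0,2]$,
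$$\re S\leq C-c\langle\zeta\rangle^2\ \text{ on }\cont_+,\qquad\re S\geq c\langle\zeta\rangle^2-C\ \text{ on }\cont_-\text{ and on }\cont_d.$$
\end{lemma}

\begin{proof}
By continuity we may assume $\eps>0$. Along a path in the upper half-plane, let $\psi=\arg\zeta$ and $\chi=\arg(dv/v)$. The differential $dS$ is the average over $a$ of $\zeta^2\,d\zeta/(v(1+a\zeta))$. This term has modulus at least
$$\frac{|\zeta|^2\,|d\zeta|}{(1+\eps|\zeta|)(1+2|\zeta|)},$$
and the integral of this quantity from $0$ to $\zeta$ is at least $c\langle\zeta\rangle^2-C$. Since $0\leq\arg(1+a\zeta)\leq\psi$, the argument of the term lies in the interval $J=[\psi+\chi,\,2\psi+\chi]$. It remains to locate $J$.

On the segment of $\cont_+$ we have $\psi=2\pi/5$, $\chi=\psi-\arg v$ and $0\leq\arg v\leq\pi/4$. On the half-line of $\cont_+$ we have $\psi\leq3\pi/5$, $\chi=3\pi/5-\arg v$ and $0\leq\psi-\arg v\leq\arcsin(2/3)\leq\pi/4$. In both cases $J\subset[11\pi/20,\,29\pi/20]$, where the cosine is at most $-c$.

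On the initial segment of $\cont_-$ we have $\psi=4\pi/5$, $\chi=\psi-\arg v$ and $0\leq\arg v\leq\pi/20$. So $J\subset[31\pi/20,\,12\pi/5]$, where the cosine is at least $c$. In particular $\re S\geq c\sigma^2-C$ at the end of the segment. On the curved part, $\psi=\pi-\varphi$ and $\chi=\pi/2+3\varphi/2$, so
$$J=\big[\tfrac{3\pi}2+\tfrac\varphi2,\ \tfrac{5\pi}2-\tfrac\varphi2\big].$$
Hence $\re S$ does not decrease there, while $|\zeta|\leq2\sigma$. On the small arc, $S$ is bounded.

Finally, along $[0,d/2]$ and then $\cont_d$, both $\psi$ and $\chi$ lie in $[0,\pi/8]$, so $J\subset[0,3\pi/8]$.
\end{proof}

\subsection{Convergence of the point processes}
Orient $\cont_+$ upwards and $\cont_-$ counterclockwise, and set
\begin{equation}\label{eq:Kem}
\mathcal K_{\eps,m}(x,y)=\frac1{(2\I\pi)^2}\int_{\cont_+}\!d\zeta\int_{\cont_-}\!d\eta\ \frac{\Phi(\zeta)}{\Phi(\eta)}\,\frac{(1+\eps\eta)^{y/\eps}}{(1+\eps\zeta)^{1+x/\eps}}\,\frac1{\zeta-\eta}.
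\end{equation}
Powers are principal branches, and they become exponentials when $\eps=0$. For a continuous limit, this kernel is $K_{\Phi_a}$.

\begin{proposition}\label{prop:kernel}
Let $(\B_n)$ be alphabets whose edges converge, and let $R,E,\sigma$ refer to $\B_n$. Let $\delta_n>-1$ be such that $b_n=\delta_nR/\sigma$ tends to a real number $b$, and $b_n/\sigma\to0$. Fix $r\geq0$. Let $\A_n$ be obtained by adding to the $A$-parameters of $\B_n$ the $r$ numbers $R(1+\eps d_i)$, where $d=\min_i d_i\to+\infty$.

Then, under $\proba^{(1+\delta_n)\A_n}$, the configuration $\{(\lambda_i-i+r-E)/\sigma\}_{i\geq1}$ converges in law to $\Xi+b$ for the vague topology. If $r=0$, its ordered points also converge to those of $\Xi+b$, a missing point being set equal to $-\infty$.
\end{proposition}

\begin{proof}
The function $F$ of $\A_n$ is that of $\B_n$ multiplied by a constant and by $v^{-r}\prod_i(1-\zeta/d_i)$. In \eqref{eq:K}, shrink the circle of $w=R(1+\eps\eta)$ to $\cont_-$ together with a loop around the $d_i$, lying on the right of $\cont_+$. Next, open the circle of $z=R(1+\eps\zeta)$ to $\cont_+$; this is allowed by the decay of $\E^{(1+\delta)z}$. When $z$ crosses the loop, the residue at $z=w$ is a power of $w$, whose integral over the loop is zero. Then open the loop to $\cont_d$.

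By \eqref{eq:FPhi}, the rescaled configuration is determinantal on $\eps(\Z-E)$ with a kernel $\eps\mathcal K_n$. Up to a conjugation, $\mathcal K_n$ is given by \eqref{eq:Kem} with two changes: $\Phi(\zeta)$ is replaced by $\Phi(\zeta)\,\E^{b_n\zeta}\prod_i(1-\zeta/d_i)$, and if $r\geq1$ the variable $\eta$ runs over $\cont_-\cup\cont_d$.

We now bound the factors other than $\E^{\pm S}$.
\begin{itemize}
\item On all three contours, $\big|\log|v|\big|\leq C\eps\langle\zeta\rangle$. This follows from $\log(1+s)\leq s/\sqrt{1+s}$ and from the lower bound on $|v|$. Moreover $1/v$ is bounded.
\item We have $|\zeta|\leq\langle\zeta\rangle+\eps\langle\zeta\rangle^2$. As $b_n\eps\to0$, it follows that $|b_n\zeta|\leq C\langle\zeta\rangle+o(1)\langle\zeta\rangle^2$.
\item We have $|1-\zeta/d_i|\leq1+|\zeta|$ on $\cont_+$, and $|1-\eta/d_i|\geq c$ on $\cont_-\cup\cont_d$.
\end{itemize}
Since $\langle\zeta\rangle^2\geq|\zeta|-1$, Lemma \ref{lem:descent} shows that, for $|x|,|y|\leq T$ and $n$ large, the integrand is at most $C_T\,\E^{-c(|\zeta|+|\eta|)}$. The contribution of $\cont_d$ is therefore $O(\E^{-cd})$. By dominated convergence, $\mathcal K_n(x,y)$ tends locally uniformly to $\mathcal K_{\eps,m}(x-b,y-b)$, where $(\eps,m)$ now denotes the limit. Note that $b=0$ for a lattice limit.

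If $r=0$, the bounds $|v|\geq1$ on $\cont_+$ and $|v|\leq1-c\eps$ on $\cont_-$ also give
$$|\mathcal K_n(x,y)|\leq C_T\,\E^{-cy}\qquad\text{for }x,y\geq-T.$$
It follows that the joint factorial moments of the numbers of points in bounded intervals converge, and if $r=0$ the same holds for half-lines $(t,\infty)$. By Hadamard's inequality, the factorial moments of order $k$ are at most $C^kk^{k/2}$, so they determine the limit law. This proves the existence of $\Xi$ and both convergences.
\end{proof}

\subsection{Number of points of the limiting processes}
\begin{proposition}\label{prop:rank}
The number of points of $\Xi$ is almost surely equal to the rank.
\end{proposition}

\begin{proof}
\emph{Step 1: the number of points is deterministic.} Let $\xi_l\in[-\infty,\infty)$ be the $l$-th point of $\Xi$. By Lemma \ref{lem:logconcave} and Proposition \ref{prop:kernel}, the function $t\mapsto\log\proba[\xi_l\leq t]$ is concave, on $\R$ or on the lattice. It tends to $0$ at $+\infty$. If $\proba[\xi_l=-\infty]>0$, it is bounded, hence constant, and $\xi_l=-\infty$ almost surely. So $\Xi$ has a deterministic number $N\leq\infty$ of points.\medskip

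\emph{Step 2: continuous limits.} By Lemma \ref{lem:descent}, the kernel $\mathcal K=K_{\Phi_a}$ is entire in $(x,y)$. If the rank is a finite number $r$, the integral over $\eta$ is a sum of residues at $r$ poles, counted with multiplicity. So $\mathcal K$ is a sum of $r$ products $f_i(x)g_i(y)$, and $N\leq r$. It remains to show that, if $N$ is finite, then $c_a=0$ and $a_{N+1}=0$.

Choose $N$ points at which the correlation function of order $N$ does not vanish. Let $\widetilde{\mathcal K}$ be the Schur complement of the corresponding $N\times N$ matrix in $\mathcal K$. The correlation functions of orders $N+1$ and $N+2$ vanish, so $\widetilde{\mathcal K}(x,x)=0$ and $\widetilde{\mathcal K}(x,y)\widetilde{\mathcal K}(y,x)=0$ for all real $x,y$. By analyticity, $\widetilde{\mathcal K}=0$. Hence $\mathcal K(x,y)=\sum_{i=1}^Nf_i(x)g_i(y)$, where $(f_i)$ and $(g_i)$ are bases of two spaces $U$ and $V$ of entire functions.

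Applying $\partial_x+\partial_y$ to \eqref{eq:KPhi}, we get
$$\sum_i\big(f_i'(x)g_i(y)+f_i(x)g_i'(y)\big)=-f(x)g(y),$$
where
$$f(x)=\int_{\cont_+}\Phi_a(\zeta)\,\E^{-x\zeta}\,\frac{d\zeta}{2\I\pi},\qquad g(y)=\int_{\cont_-}\frac{\E^{y\eta}}{\Phi_a(\eta)}\,\frac{d\eta}{2\I\pi}.$$
If $g\notin V$, apply a linear form in $y$ that vanishes on $V$ but not on $g$. This gives $f\in U$, and then the identity shows that $U$ is stable under differentiation. If $g\in V$, the identity shows that $V$ is stable under differentiation. So there is a non-zero polynomial $Q$ of degree at most $N$ such that $Q(-\partial)f=0$ or $Q(\partial)g=0$.

Suppose $Q(-\partial)f=0$. Taking the Laplace transform over $x>0$, we see that the Cauchy integral of $Q\Phi_a$ along $\cont_+$ vanishes on the left of $\cont_+$. By the jump formula, it equals $\pm Q\Phi_a$ on the right. Thus $Q\Phi_a$ tends to $0$ at $+\infty$, which is impossible because $S(\zeta)\geq c\zeta^2-C$ for $\zeta>0$.

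Hence $Q(\partial)g=0$. In the same way, $\pm Q/\Phi_a$ coincides on the left of $\cont_-$ with its Cauchy integral along $\cont_-$. It is therefore holomorphic there, and tends to $0$ at $-\infty$. The first property gives $a_{N+1}=0$. The product defining $\Phi_a$ is then finite, and the second property gives $c_a=0$.\medskip

\emph{Step 3: lattice limits.} By Step 1, it suffices to show that the expected number of points is infinite. Let $p>1$. Expanding $1/(z-w)$ in \eqref{eq:K} with $\delta=0$ and summing over $x=y$ gives the classical formula
$$\esper^\A\Big[\sum_ip^{\lambda_i-i+1}\Big]=\frac p{p-1}\oint\frac{F(pw)}{F(w)}\,\frac{dw}{2\I\pi w}.$$
We have $F(pw)/F(w)=\E^{(p-1)w}\,W(w)$, with
$$W(w)=\exp\left(\int_1^p\!\!\int\frac{\nu(dt)}{sw-t}\,\frac{ds}s\right).$$
For $w>A_1$, the exponent is the Laplace transform of a positive measure on $[0,\infty)$. So $W$ is the Laplace transform of a positive measure $\Pi$. If $W(w)=\sum_kc_kw^{-k}$ near infinity, then $\Pi([0,x])=\sum_kc_kx^k/k!$. The contour integral is therefore $\Pi([0,p-1])$.

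Let $\Pi'$ be the image of $p^{-E}\Pi$ under $x\mapsto R(p-1-x)$. Then
$$T_n(p):=\esper^\A\Big[\sum_ip^{\lambda_i-i+1-E}\Big]=\frac p{p-1}\,\Pi'([0,\infty)),$$
and for $v\geq1$,
$$\int\E^{vy}\,\Pi'(dy)=\E^{\ell(v)},\qquad\ell(v)=\int_v^{pv}(\phi(Rs)-E)\,\frac{ds}s.$$
By \eqref{eq:phi}, $\ell$ is continuous and increases to infinity. The same formula shows that $\phi(2Rs)-E\leq9\,(\phi(Rs)-E)$ for $s\geq2$, so $\ell(2v)\leq9\,\ell(v)$ for $v\geq2$. Since $\sigma$ is bounded, there is $p_0>1$, independent of $n$, such that $\ell(2)\leq1/2$ whenever $p\leq p_0$.

For such a $p$, choose $v_0\geq2$ with $\ell(v_0)=1$. Both $\Pi'([0,\infty))$ and $\int_{y<0}\E^{v_0y}\,\Pi'(dy)$ are at most $\E^{\ell(1)}\leq\E^{1/2}$. By the Cauchy--Schwarz inequality,
$$\E-\E^{1/2}\leq\int_{y\geq0}\E^{v_0y}\,\Pi'(dy)\leq\E^{9/2}\;\Pi'([0,\infty))^{1/2}.$$
Thus $c\leq(p-1)\,T_n(p)\leq C$ for $1<p\leq p_0$, uniformly in $n$.

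Fix $p\in(1,p_0)$. The upper bound, used on both sides of $p$, shows that the contribution to $T_n(p)$ of the points far from $E$ is uniformly small. Hence $T_n(p)$ converges to $T(p)=\esper\big[\sum_{\xi\in\Xi}p^{1+\xi/\eps}\big]$, which is finite and at least $c/(p-1)$. For $p\leq p_1<p_0$, we have $T(p)\leq\esper[\operatorname{card}\Xi]+T(p_1)$. Letting $p\to1$ ends the proof.
\end{proof}

\section{Asymptotics of the first rows}\label{sec:rows}

\subsection{Separation of the blocks}
\begin{lemma}\label{lem:sep}
Suppose that the edge of $\A_n$ has a limit of finite rank $r$. Let $R',E',\sigma'$ be attached to $\A_n^{(r)}$. Then
$$d=\sigma'\Big(\frac{A_r}{R'}-1\Big)\to+\infty\qquad\text{and}\qquad\frac{E-E'}{\sigma+\sigma'}\to+\infty.$$
\end{lemma}

\begin{proof}
Let $\phi_0$ be the function $\phi$ of $\A_n^{(r)}$. For $z=R(1+\eps\zeta)$, we have $A_i/(z-A_i)=\sigma(a_i-\eps)/(1+a_i\zeta)$. Subtracting these $r$ terms from \eqref{eq:phi} gives
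$$\eps\,(\phi_0(z)-E)=\eps\Big(1-\frac1v\Big)+\sum_{i\leq r}(a_i-\eps)(a_i\zeta-1)+\zeta^2\int\frac{m_0(da)}{1+a\zeta},$$
where $m_0=m-\sum_{i\leq r}a_i^2(a_i-\eps)\,\delta_{a_i}$. The mass of $m_0$ tends to $0$, and its support lies in $[0,a_{r+1}]$ with $a_{r+1}\to0$. So the right-hand side converges, locally uniformly in $\zeta\in\mathbb C$, to $\Sigma\,\zeta-\sum_{i\leq r}a_i$, where $\Sigma=\sum_{i\leq r}a_i^2>0$ and the $a_i$ now denote the limits.

Fix $T>1/a_r$, and let $z_T=R(1-\eps T)$. For $n$ large we have $z_T>A_{r+1}$, and $z_T\phi_0'(z_T)\sim\Sigma\sigma^2\to\infty$. The increasing function $\phi_0'(z)-1/z$ vanishes at $R'$, so $R'<z_T$. Moreover $\phi_0$ is increasing on $[R',\infty)$. Therefore
$$\phi_0(A_r)-E'\geq\phi_0(A_r)-\phi_0(z_T)\sim\sigma\Sigma\Big(T-\frac1{a_r}\Big),\qquad\frac{A_r}{R'}-1\geq\frac{A_r}{z_T}-1\sim\eps\Big(T-\frac1{a_r}\Big).$$
Put $\Delta=\phi_0(A_r)-E'$. As $T$ is arbitrary, $\Delta/\sigma\to\infty$ and $\Delta d/\sigma'\to\infty$.

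On the other hand, \eqref{eq:phi} for $\A_n^{(r)}$ at $\zeta=d>0$ gives
$$\frac{d^2}{1+2d}\leq\frac\Delta{\sigma'}\leq d+d^2.$$
The upper bound forces $d\to\infty$, and the lower bound then gives $\Delta/\sigma'\to\infty$. Finally $E\geq\phi_0(R)\geq\phi_0(A_r)$, so $E-E'\geq\Delta$.
\end{proof}

\subsection{Independence of the blocks}
\begin{proposition}\label{prop:poisson}
Let $(\omega_n)$ be regular and let $s\in\R$. Under $\proba^{(n+s\sqrt n)\omega_n}$, the sequence $(X_{n,j})_{j\geq1}$ converges to $(\xi_j+s\kappa_j)_{j\geq1}$.
\end{proposition}

\begin{proof}
Put $\delta_n=s/\sqrt n$. By Lemma \ref{lem:edge}, the conditions of Proposition \ref{prop:kernel} on $b_n$ hold for each alphabet $(n\omega_n)^{(r_k)}$, with $b=s\kappa_{r_k+1}$. Propositions \ref{prop:kernel} and \ref{prop:rank} give the result for the first block.

Assume the result for the first $r=r_k<\infty$ rows, with $k\geq1$. Let $\B_n=(n\omega_n)^{(r)}$, with its quantities $E$ and $\sigma$. Write $\proba$ for the measure of the statement and $\proba'$ for $\proba^{(1+\delta_n)\B_n}$. We apply Lemma \ref{lem:sep} to $(n\omega_n)^{(r_{k-1})}$. Its first assertion allows us to use Proposition \ref{prop:kernel} with $\A_n=n\omega_n$. So the points
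$$x_l=\frac{\lambda_{r+l}-l-E}{\sigma},\qquad l>-r,$$
converge vaguely to $\Xi_k+b$ under $\proba$.

The second assertion of Lemma \ref{lem:sep} and the induction hypothesis show that $x_l\to+\infty$ in probability for $l\leq0$. By Lemma \ref{lem:compare}, $x_1$ is stochastically smaller than $(\lambda_1-1-E)/\sigma$ under $\proba'$, and the latter variable is tight. Hence no $x_l$ with $l\geq1$ escapes to $+\infty$, and $(x_l)_{l\geq1}$ converges to the ordered points of $\Xi_k+b$. By Proposition \ref{prop:rank}, these points are finite for the indices of the block.

It remains to prove independence from the previous blocks. Let $\mathcal U$ be the set of partitions $\mu$ such that $(\mu_l-l-E)/\sigma>t_l$ for finitely many $l$, where the $t_l$ are continuity points of the limit laws. Let $\mathcal V$ be the event $(\lambda_{r+1},\lambda_{r+2},\dots)\in\mathcal U$. We have just seen that $\proba[\mathcal V]$ and $\proba'[\mathcal U]$ have the same limit. For any event $\mathcal B$ depending on the first $r$ rows, Lemma \ref{lem:compare} applied to $\mathcal B$ and to its complement gives
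$$\proba[\mathcal V]-\proba'[\mathcal U]\leq\proba[\mathcal B\cap\mathcal V]-\proba[\mathcal B]\,\proba'[\mathcal U]\leq0.$$
So the middle term tends to $0$, which completes the induction.
\end{proof}

\subsection{De-Poissonization}
\begin{proof}[End of the proof of Theorem \ref{th:main}]
We restrict $X_n$, $\xi$ and $\kappa$ to finitely many coordinates, and regard $X_n$ as a function of $\lambda$. Let $f$ be bounded, Lipschitz and non-decreasing in each coordinate. Let $u_n(t,y)$ be the expectation of $f(X_n-y\kappa)$ under $M_N^{\omega_n}$, where $N=\max(0,\lfloor n+t\sqrt n\rfloor)$.

The measures $(M_N^\omega)_{N\geq0}$ are the marginals of the Markov chain that adds one box at each step, with transition probabilities $s_\Lambda(\omega)/s_\lambda(\omega)$. So $u_n$ is non-decreasing in $t$. It is also Lipschitz in $y$, uniformly in $n$ and $t$. By Helly's theorem, every subsequence has a further subsequence along which $u_n$ converges pointwise to a function $u$ with the same properties.

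Let $g$ be the standard Gaussian density. The central limit theorem for Poisson variables and Proposition \ref{prop:poisson} give, for all $s$ and $y$,
$$\int u(t,y)\,g(t-s)\,dt=\esper\big[f(\xi+(s-y)\kappa)\big].$$
Convolution by $g$ is injective on $L^\infty(\R)$. Hence, for every $y$, we have $u(t+y,y)=u(t,0)$ for almost every $t$. In particular, $u(t+y,0)-u(t,0)=O(|y|)$ for almost every $t$, so the monotone function $u(\cdot,0)$ is continuous. The identity therefore holds for every $t$, and $u(0,-t)=u(t,0)$.

If $G$ is an independent standard Gaussian variable and $\lambda$ has law $M_n^{\omega_n}$, we obtain
$$\esper[f(X_n+G\kappa)]=\int u_n(0,-t)\,g(t)\,dt\longrightarrow\int u(t,0)\,g(t)\,dt=\esper[f(\xi)].$$
The limit does not depend on the subsequence, and these functions $f$ determine convergence in law. So $X_n+G\kappa$ converges to $\xi$. We conclude by dividing the characteristic functions by that of $G\kappa$ and applying L\'evy's continuity theorem.
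\end{proof}

\begin{remark}\label{rem:all}
Every $a$ with $\sum a_i^3\leq1$ is a limit. For $\sigma\geq1$, put
$$g=\sigma^3-1-\sigma^3\sum_ia_i^2(a_i-\eps)_+\geq0,\qquad R=1+g+\sigma^2\sum_ia_i(a_i-\eps)_+.$$
The alphabet with $A_i=R(1-\eps/a_i)_+$, $B=0$ and $\gamma=gR$ has the parameters $R$, $\sigma$ and $\max(a_i,\eps)$. Its mass is continuous in $\sigma$ and tends to infinity, so it takes all large integer values.
\end{remark}

\begin{remark}\label{rem:one}
If $\alpha_1\to1$, the first row fluctuates on a scale smaller than $\sqrt n$, and Theorem \ref{th:main} only gives a constant limit for it. A direct argument completes the picture. For $|\mu|=k<n/3$, the hook formula and the branching rule give
$$M_n^\omega(n-k,\mu)\geq\Big(1-\frac k{n-2k}\Big)\binom nk\alpha_1^{n-k}\,\dim\mu\;s_\mu(\omega^{(1)}).$$
So $\lambda$ is within total variation distance $o(1)$ of $(n-k,\mu)$, where $k$ is binomial with parameters $(n,1-\alpha_1)$ and, given $k$, $\mu$ has law $M_k^{\omega'}$ with $\omega'=\omega^{(1)}/(1-\alpha_1)$.
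\end{remark}

\section{The $q$-Plancherel measures}\label{sec:q}

We now prove Theorem \ref{th:q}. For $q<1$, we have $M_{n,q}=M_n^\omega$ with $\alpha_i=(1-q)q^{i-1}$ and the other parameters zero \cite{FM12}. By transposition, $q>1$ corresponds to $\beta_i=(1-q^{-1})q^{1-i}$, and $q=1$ corresponds to $\gamma=1$. It suffices to identify the limit along regular subsequences. We put $h=-\log q$.

\subsection{The Gaussian regime}
Fix $j$ and let $A=n(1-q)q^{j-1}$, so that $A(1-q)^2\to\infty$. The alphabet $(n\omega)^{(j-1)}$ is $(A,Aq,Aq^2,\dots)$. Since $1-q^l\geq l(1-q)q^{(l-1)/2}$, we have for $z\geq A$ and $k=2,3$
$$\sum_{l\geq1}\frac{Aq^l}{(z-Aq^l)^k}\leq\frac C{A^{k-1}(1-q)^k}.$$
Equation \eqref{eq:R} then gives $R-A\sim\sqrt A$. It follows that
$$\sigma\sim\sqrt A,\qquad a_1\to1,\qquad E=A+2\sqrt A+L(q)+o(\sqrt A).$$
So the limit is $a=(1,0,0,\dots)$, each block has a single row, and $\kappa_j^2=(1-q_\infty)q_\infty^{j-1}$.

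Taking the residue at $w=-1$ in \eqref{eq:KPhi}, we find $K_{\Phi_a}(x,x)=\E^{-(x+2)^2/2}/\sqrt{2\pi}$. Thus the variables $\xi_j+2$ are independent and standard Gaussian. By Theorem \ref{th:main}, the $X_j+2$ form a centered Gaussian process with covariance $\delta_{ij}-\kappa_i\kappa_j$. This proves (a).

\subsection{The critical regime}
Let $A=n(1-q)$, so that $Ah^2\to\tau$, and let $\Psi=\Gamma'/\Gamma$. For $z=A\E^{hu}$, with $u$ in a compact subset of $(0,\infty)$, dominated convergence gives
$$\int\frac{\nu(dt)}{(z-t)^k}\sim\frac1{A^{k-1}h^k}\sum_{l\geq0}\frac1{(u+l)^k}\quad(k=2,3),\qquad h\Big(\int\frac{\nu(dt)}{z-t}-L(q)\Big)\to\Psi(1)-\Psi(u).$$
We also have the classical expansion $hL(q)=-\log h-\Psi(1)+o(1)$.

Define $u>0$ by $\sum_{l\geq0}(u+l)^{-2}=\tau$, and $\varsigma$ by $\varsigma^3=\sum_{l\geq0}(u+l)^{-3}$. We obtain $R=A\E^{h(u+o(1))}$, and then
$$h\sigma\to\varsigma,\qquad a_{l+1}\to\frac1{\varsigma(u+l)},\qquad h(E-A)+\log h\to x_0:=\tau u-\Psi(u).$$
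The rank is infinite, $c_a=0$, and $\kappa_1=\lim\sqrt n\,h^2/\varsigma=0$. So $h(\lambda_j-A)+\log h$ converges to $\varsigma\xi_j+x_0$.

The Weierstrass product for $\Gamma$ gives
$$\Phi_a(\varsigma(z-u))\;\E^{x_0(z-u)}=\Gamma(u)\,\E^{-\tau u^2/2}\;\frac{\E^{\tau z^2/2}}{\Gamma(z)}.$$
A change of variables in \eqref{eq:KPhi} identifies $\varsigma\Xi+x_0$ with the process of (b). Since $1-q=h+O(h^2)$, we may replace $h$ by $1-q$. This proves (b).

\subsection{The Airy regime}
Let $\nu_*$ be the uniform measure of mass $n$ on the segment with endpoints $0$ and $nh$, with $\nu_*=n\delta_0$ if $h=0$. The associated function is $\phi_*(z)=z-h^{-1}\log(1-nh/z)$, and
$$\int\frac{\nu_*(dt)}{(z-t)^2}=\frac n{z(z-nh)}.$$
Let $t_+=\max(nh,0)$. On $(t_+,\infty)$, the function $\phi_*$ is minimal at $R_*=\sqrt n\,\E^y$, and $R_*-nh=\sqrt n\,\E^{-y}$. The centering and the scale of (c) are
$$E_*=\phi_*(R_*)=\sqrt n\Big(\E^y+\frac y{\sinh y}\Big),\qquad\sigma_*^3=R_*^2\int\frac{\nu_*(dt)}{(R_*-t)^3}=\sqrt n\,\E^{2y}\cosh y.$$
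Put $D=R_*-t_+=\sqrt n\,\E^{-|y|}$ and $Q=R_*/D=\max(1,\E^{2y})$. Since $\E^{|y|}\leq1+|h|\sqrt n$, the hypotheses $h\to0$ and $\limsup nh^3\leq0$ give
$$D\to\infty,\qquad|h|\,Q\to0,\qquad Q/\sigma_*\to0.$$

Suppose $h\neq0$, and let $p=\E^{-|h|}$. The atoms of $\nu$ are located at $nh\,p^{l+l_0}$, $l\geq0$, for some $l_0\in[0,1]$. The $l$-th atom has the same mass as the segment between $nh\,p^l$ and $nh\,p^{l+1}$ has for $\nu_*$. So $\nu$ is the image of $\nu_*$ under a map that moves each point $t$ by $O(|ht|)$, which is $O(|h|Q)\,(R_*-t)$. Thus, for $z-t_+$ of order $D$ and $k=2,3$,
$$\int\frac{\nu(dt)}{(z-t)^k}\sim\int\frac{\nu_*(dt)}{(z-t)^k}.$$
For the same $z$, comparing a sum with an integral for the decreasing function $s\mapsto n|h|p^s/(z-nh\,p^s)$ gives
$$|\phi(z)-\phi_*(z)|\leq\frac{n|h|}{z-nh}=O(Q)=o(\sigma_*).$$
Both estimates are trivial if $h=0$.

At $z=t_++sD$, the quantity $n/(z(z-nh))$ is at most $1/s$ if $s>1$, and at least $1/s$ if $s<1$. As $1/z\to0$, equation \eqref{eq:R} gives $R-t_+\sim D$. It follows that $R\sim R_*$, $\sigma\sim\sigma_*$ and $a_1=O(Q/\sigma_*)\to0$.

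Finally, $R$ minimizes $\phi(z)-\log z$ on $(A_1,\infty)$, and $R_*$ minimizes $\phi_*$. Therefore
$$E_*-o(\sigma_*)\leq\phi_*(R)-o(\sigma_*)\leq E\leq\phi(R_*)+o(1)\leq E_*+o(\sigma_*).$$
Corollary \ref{cor:TW} gives (c).

\subsection{The discrete regime}
Put $b_i=B_i/R$. This is a geometric sequence whose ratio stays away from $1$. Equation \eqref{eq:R} reads $R=1+\sum_ib_i/(1+b_i)^2$, so $R$ is bounded. Moreover,
$$\sigma^3=1+\sum_i\frac{b_i}{(1+b_i)^3}\leq R,\qquad E=R+\sum_i\frac{b_i}{1+b_i}=k_n+O(1).$$
The limit is thus a lattice limit, and $\kappa_1=0$. By Theorem \ref{th:main} and Proposition \ref{prop:poisson}, the sequence $(\lambda_j-j-k_n)_{j\geq1}$ has the same limit under $M_{n,q}$ as under $\proba^{n\omega}$.

Let $t_n=B_{k_n+1}$, which tends to $t$. Up to a constant factor,
$$F(z)\,z^{-k_n}=\E^z\prod_{i\geq0}\Big(1+\frac{t_n}{q^iz}\Big)^{-1}\prod_{i=1}^{k_n}\Big(1+\frac z{q^it_n}\Big)^{-1}.$$
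This converges to $\E^z/\Theta(z)$. In \eqref{eq:K}, deform the contours to those of (d). On the contour of $z$, the two products are bounded uniformly in $n$, while $\E^z$ decays exponentially. By dominated convergence, $K(x+k_n,y+k_n)$ tends to the kernel of (d). This ends the proof of Theorem \ref{th:q}.\qed

\end{document}
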